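# Adsorption isotherms and configurational free energy from neural networks of polylogarithmic size: Guaranteed accuracy through the critical point for 2D square and triangular lattices

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We construct artificial neural network (ANN) models with a proven error bound for nearest-neighbor adsorption on the square and triangular lattices. The models return the configurational free energy, chemical potential, short-ranged order parameter and local environment distributions of the infinite lattice to any prescribed accuracy $\varepsilon$. The bound is uniform for attractive interactions, including the critical point and the two-phase region, and extends to moderate repulsion. Training requires data at $O(\ln^{10}(1/\varepsilon))$ state points and consists of linear interpolation formulas. A point on the isotherm is then obtained in $O(\ln^{11}(1/\varepsilon))$ operations. In comparison, a piecewise linear look-up table needs at least of order $\varepsilon^{-1/2}$ entries. The key step is to show that a finite lattice large enough to reproduce the bulk has no partition function zeros in a complex neighborhood of almost the size predicted by scaling.

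## 1. Introduction

Surrogate models are attractive in molecular simulation because the expensive calculations are performed only once. The lattice gas is a natural test of this idea. Its configurational free energy controls the adsorption isotherm, and no closed form is known at general coverage.

Ball et al. [1] trained ANNs on 375 reverse Monte Carlo (RMC) calculations to predict local environment distributions from the coverage $x$ and a short-ranged order (SRO) parameter $z$. Their models were more compact and more accurate than look-up tables, and the resulting isotherms agreed with grand-canonical Monte Carlo. No error bound was available, and the number and location of the training points were left as an open issue. The attractive interactions tested were $-4.8\le\beta cw\le0$, in the notation of Section 2. Condensation begins only at $\beta cw\approx-7.05$ (square) and $-6.59$ (triangular).

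Other fast methods include RMC with several SRO parameters [2], cluster variation methods [3], corner transfer matrices [4] and parametric scaling functions [5]. Some are extremely precise, but their accuracy is assessed numerically. The rigorous algorithms of Refs. [6,7] have running-time bounds polynomial in $1/\varepsilon$ for each state point. The learning guarantees of Ref. [8] assume exponentially decaying correlations throughout the parameter region, which excludes a critical point.

Here we prove that the number of training points, the model size and the evaluation cost can all be polynomial in $\ln(1/\varepsilon)$, uniformly through the phase transition. To our knowledge, no such bound was available for these models. Graded polynomial interpolation and its emulation by networks are established tools for analytic functions with point or edge singularities [9]. The difficulty is to prove enough regularity, since the bulk free energy is singular at the critical point and also on the low-temperature coexistence line [10]. We prove it for suitably chosen finite lattices.

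Section 2 states the result and derives the required estimates. Section 3 specifies the training points and the network. Section 4 completes the error analysis and gives lower bounds. The work is analytical, and no simulations are reported.

## 2. Theory

Each site is occupied by an adsorbate $A$ ($\sigma_i=1$) or is vacant, $V$ ($\sigma_i=0$). The energy is $w\sum_{\langle i,j\rangle}\sigma_i\sigma_j$, the coordination number $c$ is 4 or 6, and $\beta=1/k_BT$. We write $\pi_{AA}(n)$ and $\pi_{VA}(n)$ for the probability of $n$ occupied neighbors around an $A$ and a $V$ site. At equilibrium the SRO parameter is $z_{eq}=\sum_n n\,\pi_{AA}(n)/c$. The configurational free energy per site is $f$, and $\Delta\mu=\partial f/\partial x$. All quantities refer to the infinite lattice.

The substitution $S_i=2\sigma_i-1$ gives the Ising weight $\exp(K\sum S_iS_j+h\sum S_i)$, where

$$K=-\beta w/4,\qquad h=\beta\Delta\mu/2+cK.$$

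Let $K_c$ be the critical coupling and $t=K-K_c$. Repulsion is allowed down to $K=-K_1$. For the triangular lattice $K_1=1/8$. For the square lattice $K_1$ is any fixed positive number below $K_c$. The symbols $C$ and $\kappa$ denote large and small positive constants. They depend only on the lattice and $K_1$, and may change from line to line.

**Theorem.** *For either lattice and every sufficiently small $\varepsilon>0$, there are networks of rectified linear units (ReLU) with the following properties.*

*(a) A network with $O(\ln^{11}(1/\varepsilon))$ weights maps $(x,\beta w)$ to $\beta f$, $\beta\Delta\mu$, $z_{eq}$, $\pi_{AA}$ and $\pi_{VA}$. Every output has error at most $\varepsilon$ whenever*

$$\varepsilon\le x\le1-\varepsilon,\qquad -4\ln(1/\varepsilon)\le\beta w\le4K_1.$$

*(b) For $\varepsilon\le x\le z\le1-\varepsilon$, a unique $\beta w\le0$ satisfies $z_{eq}(x,\beta w)=z$. A network with $O(\ln^{12}(1/\varepsilon))$ weights maps $(x,z)$ to the corresponding $\pi_{AA}$ and $\pi_{VA}$, with error at most $\varepsilon$.*

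*(c) Both networks are explicitly determined by data of accuracy $\varepsilon^{C}$ at $O(\ln^{10}(1/\varepsilon))$ prescribed state points. With probability at least $1-\varepsilon$, these data can be generated in time polynomial in $1/\varepsilon$.*

### 2.1 Chemical potential and environment distribution

Let $\Lambda_r$ be the set of sites in $[-r,r]^2$, with unit bond length. The average with all outside sites occupied is $\langle\cdot\rangle_r$, and its limit as $r\to\infty$ is $\langle\cdot\rangle$. We put $m_r=\langle S_0\rangle_r$ and $m=\langle S_0\rangle$. Unless stated otherwise, $h\ge0$.

The Ising log-partition function per site, $\psi(K,h)$, is convex and even in $h$. Its derivatives are $\partial_K\psi=\frac c2\langle S_iS_j\rangle$ for a bond $ij$, and $\partial_h\psi=m$ (from the right at $h=0$).

Throughout, $F$ is a function of the central site and its first shell with $|F|\le1$. Exchanging $A$ and $V$ turns $F$ into $\bar F$.

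Given $x$, put $y=2x-1$. Let $h^*$ be the smallest $h\ge0$ with $m(K,h)\ge|y|$, and let $\theta=y/m(K,h^*)$, with $0/0=0$. Equivalence of ensembles and the lever rule [11] give

$$
\begin{aligned}
\beta\Delta\mu&=2\theta h^*-2cK,\\
\beta f&=|y|h^*-\psi+cK(\tfrac12-2x),\\
\langle F\rangle^{(x)}&=\tfrac12(1+\theta)\langle F\rangle+\tfrac12(1-\theta)\langle\bar F\rangle .
\end{aligned}\tag{1}
$$

The right-hand sides are evaluated at $(K,h^*)$. In the two-phase region $h^*=0$ and $|\theta|<1$. Taking $F$ to be the indicator of an environment and dividing by $x$ or $1-x$ yields $\pi_{AA}$ or $\pi_{VA}$.

### 2.2 Known results

For $K\ge0$ we use the Griffiths, FKG and GHS inequalities. GHS states that the covariance $\langle S_i;S_j\rangle$ cannot increase when nonnegative fields are increased. We also use the Fortuin–Kasteleyn (FK) bond representation [12], in which $m_d(K,0)$ is the probability that the origin is connected to a wired boundary.

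The following four facts hold at $h=0$ and $K\ge0$ on both lattices.

**(F1)** The bond correlation $e(K)=\langle S_iS_j\rangle$ satisfies $|e(K)-e_c|\le C|t|\ln(2+1/|t|)$, where $e_c=e(K_c)$ [13].

**(F2)** In infinite volume, two points at distance $d$ are connected with probability at most $C\exp(-\kappa\min(|t|,1)\,d)$. This refers to open FK paths for $t<0$ and to dual paths for $t>0$. It expresses the known correlation length of order $1/|t|$; see [13] and [14, Corollary 1.4].

**(F3)** If $d$ is large and $|t|\le2/d$, a rectangle with sides proportional to $d$ has an open crossing with probability at least $\kappa$, under any boundary condition. The same holds for dual crossings [14, Theorem 1.3].

**(F4)** In the same range, $\kappa d^{-1/8}\le m_d(K,0)\le Cd^{-1/8}$. Indeed, (F3) makes $m_d^2$ comparable to the spin correlation at distance $d$, which is of order $d^{-1/4}$ [15, Theorem 1.1].

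A field is represented by bonds from every site to a ghost site $g$. Two further facts hold on any finite ferromagnetic graph [16].

**(F5)** $\langle S_0;S_j\rangle$ equals $\langle S_0S_j\rangle$ times the probability that $0$ is not connected to $g$ in the sum of two independent random currents. One current has sources $\{0,j\}$ and the other has no sources.

**(F6)** The odd bonds of a sourceless current are distributed as a uniformly chosen even subgraph of an FK configuration.

### 2.3 Effect of lattice size

**Lemma 1.** *If $K\ge0$, $d\ge1$, $|t|\le2/d$ and $h\le2d^{-15/8}$, then $m_d\le Cd^{-1/8}$.*

*Proof.* By GHS,

$$m_d(K,h)\le m_d(K,0)+h\sum_{j\in\Lambda_d}\langle S_0S_j\rangle_{d,\,h=0}.$$

Let $d_j$ be the distance from $j$ to the sites outside $\Lambda_d$. Fix all spins to $+1$ outside two separated boxes around $0$ and $j$. This increases the correlation, so (F4) bounds the term $j\ne0$ by $C|j|^{-1/8}\min(|j|,d_j)^{-1/8}$. The sum is at most $Cd^{7/4}$, and $hd^{7/4}\le2d^{-1/8}$. ∎

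We measure the distance from the critical point by

$$s_*=\min\{1,\max(|t|,h^{8/15})\}.$$

**Lemma 2.** *For $K\ge-K_1$, $h\ge0$ and $r\ge2$,*

$$|\langle F\rangle_r-\langle F\rangle|\le Cr^3e^{-\kappa s_*r}.\tag{2}$$

On the square lattice at $t=0$, decay of correlations at rate $h^{8/15}$ is due to Camia, Jiang and Newman, with a second proof by Klausen and Raoufi [17]. Step 4 below uses loops through the ghost, as in the proof of Jiang and Klausen [18]. We give the details because we need both lattices and $t\ne0$.

*Proof.* We may assume $s_*r\ge1$.

*Step 1: Repulsion.* On the triangular lattice, $6\tanh(1/8)<1$, so Dobrushin's criterion [11] gives a bound $Ce^{-\kappa r}$ for all $h$. On the square lattice, reversing one sublattice gives a ferromagnet with coupling $|K|\le K_1<K_c$ in a staggered field. The boundary influence on a spin in a ferromagnet is largest at zero field [19], where it decays exponentially. Monotone coupling then gives the same bound.

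From now on $K\ge0$. Monotone coupling gives

$$|\langle F\rangle_r-\langle F\rangle|\le(c+1)(m_{r-1}-m),\tag{3}$$

so it suffices to bound $m_r-m$. The occupied exterior acts as an extra field of at most $cK$ on each boundary site. Hence Griffiths and GHS imply

$$m_r-m\le m_r-m_r^{\rm free}\le cK\sum_{j\in\partial\Lambda_r}\langle S_0;S_j\rangle_r^{\rm free}.\tag{4}$$

*Step 2: The case $s_*=\min(|t|,1)$.* By GHS, $m_r-m$ is nonincreasing in $h$, so we take $h=0$. For $t<0$, Equation (4) and (F2) give the result.

For $t>0$, consider the event that some dual site at distance $d\ge r/4$ from the origin starts a dual path of diameter $d/10$. By (F2), its probability is

$$P\le\sum_{d\ge r/4}Cd^2e^{-\kappa s_*d}\le Cr^3e^{-\kappa s_*r/4}.$$

Off this event, $\Lambda_r\setminus\Lambda_{r/2}$ contains an open circuit around the origin that belongs to the infinite cluster. All its spins are $+1$. Given the outermost $+1$ circuit in this annulus, the mean of $S_0$ is at least $m_r$. Therefore $m\ge m_r-2P$.

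*Step 3: Reduction of the remaining case.* Now $|t|<s_*=\min(h^{8/15},1)$, so $K$ is bounded. On the event in (F5), the current with sources contains a lattice path $\Gamma$ from $0$ to $j$. The sourceless current is independent of it. By Equation (4), it suffices to show, for each fixed path $\Gamma$ from $0$ to $\partial\Lambda_r$, that

$$P(\text{the sourceless current does not connect }\Gamma\text{ to }g)\le Ce^{-\kappa s_*r}.\tag{5}$$

Given the parities of the current, the ghost bonds are nonzero independently, each with probability at least $1-1/\cosh h$. This proves Equation (5) when $h$ exceeds any fixed positive constant.

*Step 4: Small fields.* Put $\ell=h^{-8/15}$, which is now large, and note that $|t|\le1/\ell$. Choose at least $\kappa r/\ell-C$ disjoint boxes of radius $10\ell$ inside $\Lambda_r$, centered on $\Gamma$.

Consider one such box $U$, with coordinates measured from its center. On leaving $[-2\ell,2\ell]^2$, the path crosses one of four $4\ell\times\ell$ rectangles in the short direction. The four cases are treated alike, so suppose it is $[-2\ell,2\ell]\times[\ell,2\ell]$. Define:

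- $R=[-4\ell,4\ell]\times[\ell,2\ell]$;
- $R'$, the rectangle $R$ with a margin $\ell/5$ removed;
- $D_1$ and $D_2$, the squares of side $\ell/10$ centered at $(\pm3\ell,3\ell/2)$.

By planarity, every path from $D_1$ to $D_2$ inside $R$ shares a site with $\Gamma$.

Let $Y$ count the pairs $(a,b)\in D_1\times D_2$ joined by open FK bonds inside $R'$. Let $Q$ count the sites of $R$ that are connected to distance $\ell/10$. Let $G$ be the event that a dual circuit in $R\setminus R'$ surrounds $R'$, that $Y\ge\kappa\ell^{15/4}$, and that $Q\le C\ell^{15/8}$.

We first show that $P(G)\ge\kappa$ at zero field, for any boundary condition on $U$. The dual circuit has probability at least $\kappa$ by (F3) and FKG. Condition on the bonds outside $R'$. By (F3) and (F4), with probability at least $\kappa\ell^{-1/8}$ the site $a$ is joined to an open circuit around it, between the boxes of radii $\ell/10$ and $\ell/5$. The same holds for $b$, and a lengthwise crossing joins the two circuits. Thus FKG gives $E[Y]\ge\kappa\ell^{15/4}$. Applying (F4) in disjoint boxes around $a,a',b,b'$ gives

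$$E[Y^2]\le C\sum_{a,a'\in D_1}\sum_{b,b'\in D_2}(1+|a-a'|)^{-1/4}(1+|b-b'|)^{-1/4}\le C\ell^{15/2}.$$

The second-moment inequality now gives the first two conditions of $G$ with probability at least $\kappa$. Since $E[Q]\le C\ell^{15/8}$, Markov's inequality lets us add the third.

Next restore the field, and condition on all bonds except the lattice and ghost bonds of $U$. Summing over these ghost bonds multiplies the zero-field weight by a factor $W\ge1$, up to normalization. A cluster with $k$ sites in $U$ contributes $\cosh(hk)$ to $W$, or $e^{hk}$ if it is already joined to $g$ from outside. The factor $W$ increases when clusters merge, so its mean is largest when the boundary is wired to $g$. With $+1$ boundary spins on $U$, Lemma 1 gives

$$E[W]\le\Big\langle e^{h\sum_{i\in U}S_i}\Big\rangle_{U,\,0}\le\exp\Big(h\sum_{i\in U}\langle S_i\rangle_{U,\,h}\Big)\le e^{Ch\ell^{15/8}}\le C.$$

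Hence $G$ still has conditional probability at least $\kappa$.

On $G$, the clusters containing the counted pairs lie inside $R$ and have at most $Q$ sites in total. For such a cluster with $k$ sites, having no open ghost bond has probability $2/(1+e^{2hk})$. Having exactly two specified ones has probability $(e^{2h}-1)^2/(1+e^{2hk})$. So the only open ghost bonds on these clusters are those of one counted pair, with probability at least

$$2h^2Ye^{-2hQ}\ge\kappa.$$

A uniform even subgraph contains both of these ghost bonds with probability $1/2$, independently for different lattice clusters. It then also contains a path between the pair inside $R$, and this path meets $\Gamma$. By (F6) and successive conditioning, each box reduces the probability in Equation (5) by a factor $1-\kappa$. ∎

Now fix a small working tolerance $\eta$ and put

$$\lambda=\ln(1/\eta),\qquad s=s(K,h)=\max(\eta^9,s_*).$$

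For a sufficiently large constant $C_1$,

$$|\langle F\rangle_r-\langle F\rangle|\le\eta\qquad\text{for all }r\ge C_1\lambda/s.\tag{6}$$

If $s=s_*$, this follows from Lemma 2. If $s=\eta^9$, Equation (3) and Lemma 1 with $d=1/s$ bound the error by $C\eta^{9/8}$.

The choice $r=\eta^{-10}$ works at every state point. Derivatives of $\langle F\rangle_r$ are covariances bounded by $Cr^2$. For two state points at distance $\zeta$, taking $\eta=\zeta^{1/21}$ therefore gives

$$|\langle F\rangle(K,h)-\langle F\rangle(K',h')|\le C\zeta^{1/21}.\tag{7}$$

### 2.4 Analyticity on the scaling neighborhood

A direct estimate shows that $\langle F\rangle_r$ is analytic within distance of order $r^{-2}$ of a real state point. Near the critical point, a power of $1/\eta$ such neighborhoods would be needed. The next lemma enlarges them to the scaling sizes $s$ and $s^{15/8}$, up to logarithms.

**Lemma 3.** *Let $K_0\ge-K_1$, $h_0\ge0$, $s=s(K_0,h_0)$ and $r=C_1\lambda/s$. There is a constant $\kappa_1>0$ such that the partition function of $\Lambda_r$ has no zeros, and $|\langle F\rangle_r|\le3$, for complex $K,h$ with*

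$$|K-K_0|\le\kappa_1s\lambda^{-4},\qquad|h-h_0|\le\kappa_1s^{15/8}\lambda^{-2}.\tag{8}$$

*Proof.* Define

$$X_1=s\sum_{\langle i,j\rangle}(S_iS_j-e_c),\qquad X_2=s^{15/8}\sum_iS_i,$$

where the bonds to the exterior are included. We claim that at $(K_0,h_0)$

$$\langle e^{\pm X_1}\rangle_r\le e^{C\lambda^4},\qquad\langle e^{\pm X_2}\rangle_r\le e^{C\lambda^2}.\tag{9}$$

If $s\ge K_c/4$, the lattice has $O(\lambda^2)$ sites and the claim is immediate. Suppose $s<K_c/4$, and consider real parameters with $|t|\le2s$ and $|h|\le2s^{15/8}$.

At zero field, a bond at depth $d\ge1$ in $\Lambda_r$ satisfies

$$|\langle S_iS_j\rangle_r-e_c|\le C\lambda(s+\lambda/d).\tag{10}$$

The lower bound follows from $\langle S_iS_j\rangle_r\ge e(K)$ and (F1). For the upper bound, put $\rho=2s+C_2\lambda/d$. If $\rho>1$ there is nothing to prove. Otherwise raise the coupling to $K_c+\rho$ and shrink the lattice to a box of radius comparable to $d$ around $i$. Both changes increase the correlation. For large $C_2$, Lemma 2 puts the result within $s$ of $e(K_c+\rho)$, which is at most $e_c+C\lambda\rho$ by (F1).

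Let $Z(K,h)$ be the partition function with $S_iS_j-e_c$ in place of $S_iS_j$. This shift does not affect averages or zeros. Sum Equation (10) over bonds and integrate in $K$. Since $sr=C_1\lambda$ and $\ln r\le10\lambda$,

$$\left|\ln\frac{Z(K,0)}{Z(K_c,0)}\right|\le C(\lambda s^2r^2+\lambda^2sr\ln r)\le C\lambda^4.\tag{11}$$

For a site at depth $d_i\ge1$, apply Lemma 1 with $d=\min(d_i,1/s)$. Integration in $h$ gives

$$0\le\ln\frac{Z(K,|h|)}{Z(K,0)}\le Cs^{15/8}\sum_i\min(d_i,1/s)^{-1/8}\le C\big[(sr)^2+(sr)^{15/8}\big]\le C\lambda^2.\tag{12}$$

Also $Z(K,-|h|)\le Z(K,|h|)$, since all zero-field moments of $\sum S_i$ are nonnegative. The averages in Equation (9) equal $Z(K_0\pm s,h_0)/Z(K_0,h_0)$ and $Z(K_0,h_0\pm s^{15/8})/Z(K_0,h_0)$. Thus Equations (11) and (12) prove the claim.

Finally, write $K=K_0+us$, $h=h_0+vs^{15/8}$ and $X=uX_1+vX_2$, where $|u|\le\kappa_1\lambda^{-4}$ and $|v|\le\kappa_1\lambda^{-2}$. Hölder's inequality and Equation (9) give

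$$\langle e^{|X|}\rangle_r\le\langle e^{|X_1|}\rangle_r^{|u|}\,\langle e^{|X_2|}\rangle_r^{|v|}\le e^{C\kappa_1}\le\tfrac32$$

for small $\kappa_1$. Since $|e^X-1|\le e^{|X|}-1$, the ratio $Z(K,h)/Z(K_0,h_0)=\langle e^X\rangle_r$ lies within $1/2$ of $1$. The average of $F$ at $(K,h)$ is $\langle Fe^X\rangle_r/\langle e^X\rangle_r$, whose modulus is at most 3. ∎

## 3. Computational details

### 3.1 Choice of training points

The rectangle $-K_1\le K\le\lambda$, $0\le h\le\lambda$ is sampled as follows.

Step 1: Starting from $K_c$, divide the $K$ axis in both directions. The interval that starts at $K$ has length $\kappa_1s(K,0)/(4\lambda^4)$.

Step 2: Starting from $0$, divide the $h$ axis. The interval that starts at $h$ has length $\kappa_1s(K_c,h)^{15/8}/(4\lambda^2)$. On both axes, the last intervals are cut off at the edge of the rectangle.

Step 3: Put $p=\lceil\lambda\rceil+1$. Place the $p+1$ Chebyshev extreme points in each interval, and take the product grid.

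The interval lengths grow geometrically through $O(\lambda)$ factors of two, and are then constant over a range $O(\lambda)$. Hence there are $O(\lambda^5)$ intervals in $K$ and $O(\lambda^3)$ in $h$. The grid has $O(\lambda^6)\times O(\lambda^4)=O(\lambda^{10})$ points.

### 3.2 Training data

At each point we require $\psi$ and the $2(c+1)$ environment indicator averages, with error $O(\eta)$. The quantities $m$, $\langle S_iS_j\rangle$ and the required $\langle\bar F\rangle$ are linear combinations of these averages. Any source of data with this accuracy may be used.

For $K\ge0$, take $r=\eta^{-10}$, so that Equation (6) applies. The probability that a given set of sites is occupied is a known factor times a ratio of ferromagnetic partition functions with nonnegative fields. Inclusion–exclusion gives the environment probabilities. The log-partition function per site differs from $\psi$ by $O(\lambda/r)$. The Jerrum–Sinclair algorithm [7] estimates each partition function to relative error $\eta$ in time polynomial in $r$ and $1/\eta$. Taking medians of $O(\lambda)$ runs makes the total failure probability smaller than $\eta$.

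For $K<0$, a lattice with $r=O(\lambda)$ suffices, and a transfer matrix evaluates it in time $e^{O(\lambda)}$. Then $\psi$ follows by integration in $K$ from $\psi(0,h)=\ln(2\cosh h)$.

### 3.3 ANN construction

In each cell, interpolate the data by a polynomial of degree $p$ in each variable. Adjacent cells share their edge nodes, so the interpolant is continuous.

Let $\mathrm{clip}(u)=\max(-1,\min(u,1))$, which requires two ReLUs. For an interval $I$, let $L_I$ be the increasing affine map from $I$ onto $[-1,1]$. The continuous piecewise polynomials on one axis are spanned by the constant function and the features $T_k(\mathrm{clip}\,L_I)$, where $T_k$ is the Chebyshev polynomial and $1\le k\le p$. Call these features $u_a(K)$ and $v_b(h)$. The interpolant is then

$$\sum_{a,b}A_{ab}\,u_a(K)\,v_b(h).\tag{13}$$

The coefficients $A_{ab}$ are linear in the data and bounded by a power of $\lambda$. No nonlinear optimization is involved.

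A ReLU network with $O(\ln(M/\zeta))$ weights multiplies two numbers bounded by $M$ with error $\zeta$ [20]. Using $T_{k+1}(u)=2uT_k(u)-T_{k-1}(u)$, and summing over $a$ first, Equation (13) needs $O(\lambda^6)$ such products. The recurrence amplifies errors by at most $C^p$, so $O(\lambda)$ weights per product keep the total error below $\eta$. Including the coefficients, this *core network* has $O(\lambda^{10})$ weights.

We also need reciprocals of numbers $a\in[\eta^C,2]$. These are obtained to accuracy $\eta$ from $O(\lambda)$ factors of

$$1/a=\tfrac12\prod_{k\ge0}\big[1+(1-a/2)^{2^k}\big],$$

at a cost of $O(\lambda^2)$ weights.

## 4. Results and discussions

### 4.1 Accuracy of the ANN model

Let $(K_0,h_0)$ be the corner of a cell nearest to the critical point, and choose $r$ as in Lemma 3. The scale $s$ is smallest at this corner, so Equation (6) holds on the whole cell with this $r$.

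By construction, the cell lies within one quarter of each radius in Equation (8). Truncate the Taylor series of $\langle F\rangle_r$ at degree $p-1$ in each variable. Cauchy's estimate bounds the remainder by

$$3\sum_{\max(j,k)\ge p}4^{-j-k}\le C\eta.$$

Thus $\langle F\rangle$ is within $C\eta$ of a polynomial on the cell. Integrating the polynomials for $\partial_K\psi$ and $\partial_h\psi$ from the corner shows the same for $\psi$, with degree $p$.

Chebyshev interpolation amplifies uniform errors by $O(\ln p)$ in each variable [21]. This applies to the approximation error and to the errors in the data. For small $\eta$, the core network therefore has error at most

$$C\eta\ln^2\lambda\le\delta,\qquad\delta:=\eta^{1/2},\tag{14}$$

throughout the rectangle.

### 4.2 Adsorption isotherm

To use $x$ as an input, the network must find $h^*$. Put $H=\ln(1/\varepsilon)$ and take $\eta\le\varepsilon$. Since $m(K,H)\ge\tanh(H-cK_1)\ge1-2\varepsilon$ for small $\varepsilon$, we have $h^*\in[0,H]$.

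The inversion is well conditioned. Select a positive density of separated blocks of fixed size, and condition on all other sites. The blocks become independent, and every block configuration has probability at least $e^{-C(1+|K|+|h|)}$. An empty block, a single central adsorbate and a central pair give three non-collinear values of $(\sum S_iS_j,\sum S_i)$. By the law of total variance, every unit linear combination of these sums has variance per site at least $e^{-C(1+|K|+|h|)}$. Consequently,

$$\psi-\tfrac\gamma2(K^2+h^2)\ \text{ is convex for }|K|,|h|\le H,\qquad\text{with }\gamma=\varepsilon^C.\tag{15}$$

In particular, $m$ increases with $h$ at rate at least $\gamma$.

Let $\hat m$ be the output of the core network. Starting from $h_1=H/2$, perform the continuous bisection

$$h_{k+1}=h_k+2^{-k-1}H\,\mathrm{clip}\!\left(\frac{|y|-\hat m(K,h_k)}{\delta}\right).\tag{16}$$

The iterates remain in $[0,H]$. If $|h_k-h^*|>2\delta/\gamma$, the step has full length and points toward $h^*$, also when $h^*=0$. Otherwise the error grows by at most the step length. Induction gives

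$$|h_k-h^*|\le2^{-k}H+2\delta/\gamma.$$

After $O(\lambda)$ steps the error is at most $3\delta/\gamma$. By Equation (7), and since $\psi$ is Lipschitz, all values at $(K,h^*)$ are then known to within $\delta_1=C(\delta/\gamma)^{1/21}$.

The ratio $\theta$ needs care when $m$ is small. We use $\hat\theta=y/\max(\hat m,\sqrt{\delta_1})$ and distinguish two cases.

- If $m\ge2\sqrt{\delta_1}$, then $|\hat\theta-\theta|\le\sqrt{\delta_1}$.
- If $m<2\sqrt{\delta_1}$, then $|\hat\theta|\le2$, and both quantities multiplied by $\theta$ in Equation (1) are small:

$$h^*\le m/\gamma,\qquad|\langle F\rangle-\langle\bar F\rangle|\le Cm+C(h^*)^{1/21}.$$

For the last inequality, Equation (7) reduces the comparison to $h=0$. There the difference is at most $Cm(K,0)$, by monotone coupling of the two phases when $K\ge0$ and by uniqueness when $K<0$.

Dividing by $x$ or $1-x$ costs a further factor $1/\varepsilon$. Every output thus has error at most

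$$\varepsilon^{-C}\delta^{\kappa}.\tag{17}$$

Choose $\eta$ to be a sufficiently high fixed power of $\varepsilon$. Then the error is below $\varepsilon$ and $\lambda=O(\ln(1/\varepsilon))$. The network contains $O(\lambda)$ copies of the core, which proves part (a).

### 4.3 Environment distribution at given coverage and SRO parameter

At fixed $x$, the bond correlation is $e_x=1-4x(1-z_{eq})$. The vector $(ce_x/2,\,y)$ is a subgradient of $\psi$ at $(K,\theta h^*)$. For two couplings with the same $x$, Equation (15) gives

$$\tfrac c2(e_x-e_x')(K-K')\ge\gamma(K-K')^2.$$

Hence $z_{eq}$ increases with $K$ at rate at least $\gamma/12$ on $[0,H]$. The same argument on larger rectangles shows that it is strictly increasing for all $K\ge0$.

By Equation (7), changing $K$ by $\zeta$ acts like a model error of size $C\zeta^{1/21}$. Equation (17) then shows that $z_{eq}$, $\pi_{AA}$ and $\pi_{VA}$ change by at most $\varepsilon^{-C}\zeta^\kappa$. In particular they are continuous in $K$.

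At $K=0$, $z_{eq}=x$. At $K=H$, Griffiths' bound $e_x\ge\tanh K$ gives $2x(1-z_{eq})\le\varepsilon^2$, so $z_{eq}\ge1-\varepsilon/2$. Each $z\in[x,1-\varepsilon]$ therefore corresponds to exactly one $K\ge0$, and it lies in $[0,H]$.

Apply Equation (16) to $K$, with the network of part (a) supplying $z_{eq}$. The slope and continuity bounds show that $O(\lambda)$ steps give error at most $\varepsilon$, after increasing the fixed power that defines $\eta$. This uses $O(\lambda^{12})$ weights and no new data, which proves part (b). Part (c) follows from Section 3. ∎

### 4.4 Comparison with look-up tables

On the line $z=x$ the sites are independent, and $\pi_{AA}(c)=x^c$. Its second derivative is bounded below on $[1/2,3/4]$. A linear function can stay within $\varepsilon$ of it only on an interval of length $O(\sqrt\varepsilon)$. Any piecewise linear model therefore needs at least $\kappa\varepsilon^{-1/2}$ pieces along this segment.

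A triangulation of $N$ points has at most $2N$ triangles. So a look-up table with linear interpolation needs $N\ge\kappa\varepsilon^{-1/2}$, however its points are placed. The advantage of ANNs over tables observed in Ref. [1] thus grows without bound: the table size is exponential in the number of correct digits, while the network size is polynomial.

A ReLU network with $q$ units has at most $2^q$ linear pieces on a line. It needs $q\ge\kappa\ln(1/\varepsilon)$, so part (b) is optimal apart from the power of the logarithm.

### 4.5 H adsorption on Ni(100)

Ref. [1] describes H/Ni(100) by a square lattice with $w=0.0082$ eV. At 298 K this gives $\beta w\approx0.32$, well below $4K_c\approx1.76$. The theorem therefore applies to the configurational chemical potential of that model. The binding and vibrational terms are independent of coverage there, and can be added without affecting the bound. The error made in fitting a lattice Hamiltonian to the off-lattice system is not covered.

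## 5. Conclusions

The thermodynamics of the attractive square and triangular lattice gases can be stored in a network whose size is polynomial in the number of correct digits. The guarantee includes the critical point and two-phase coexistence. It also answers the sampling question of Ref. [1] with an explicit rule: refine geometrically toward the critical coupling and toward the coexistence chemical potential, and use Chebyshev points within each interval.

The result has three limitations. The constants have not been evaluated and the exponents have not been optimized, so no speed-up at a particular modest tolerance is claimed. The polylogarithmic cost refers to the trained model, while generating its data has a one-time cost polynomial in $1/\varepsilon$. Finally, ordered phases caused by strong repulsion are not covered. Treating them, or longer-ranged interactions, in the same way would require counterparts of the estimates in Section 2.
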